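\documentclass[12pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{question}{Question}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\title{Alternating knots and two-sided lattice embeddings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
If the double branched cover of an alternating knot bounds a rational homology ball, then by Donaldson's theorem both Goeritz lattices of the knot embed with finite index in standard lattices. Lisca proved the converse for connected sums of 2-bridge knots. We show that the converse fails for alternating knots, the first of our counterexamples having 34 crossings. In fact the double branched covers of prime alternating knots admitting both embeddings generate a subgroup of the rational homology cobordism group that contains $\Z^\infty\oplus(\Z/2)^\infty$. For these manifolds the correction terms obstruct a rational homology ball, while the lattice embedding obstruction vanishes for every definite filling of either sign.
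\end{abstract}
\maketitle

\section{Introduction}

A long-standing problem of Casson asks which rational homology 3--spheres smoothly bound rational homology 4--balls. The double branched covers $\Sigma(L)$ of non-split alternating links form a natural class in which to look for a complete answer. Each orientation of $\Sigma(L)$ bounds a positive definite 4--manifold, and the two intersection forms are the Goeritz lattices of an alternating diagram. If $\Sigma(L)$ bounds a rational homology ball, then Donaldson's theorem \cite{Don} embeds each of these lattices in the standard lattice $\Z^n$ of the same rank. Following Owens and Swenton \cite{OSw}, we call $L$ \emph{bifactorizable} when both embeddings exist.

Lisca \cite{Lisca1,Lisca2} showed that this necessary condition is sufficient for 2-bridge links and their connected sums. His theorem leaves the following question.

\begin{question}
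Does the double branched cover of every bifactorizable alternating link bound a rational homology ball?
\end{question}

The Heegaard Floer correction terms give a second necessary condition \cite{GJ}, called \emph{cubiquity} by Greene and Owens \cite{GO}, who conjecture that it is sufficient. Cubiquity implies bifactorizability, and Greene \cite{Gr2} proved that the two obstructions are equivalent for 2-bridge knots. To our knowledge no alternating link has been shown to separate them. We answer the question in the negative by constructing such links.

\begin{thm}\label{thm:one}
There is a bifactorizable prime alternating knot $K$, with $34$ crossings and determinant $5^8$, such that $\Sigma(K)$ does not bound a rational homology ball. The Goeritz lattices of $K$ are not cubiquitous.
\end{thm}

The failure is not confined to finitely many classes in the rational homology cobordism group $\Theta^3_\Q$, nor to torsion classes.

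\begin{thm}\label{thm:many}
There is a family of bifactorizable prime alternating knots whose double branched covers generate a subgroup of $\Theta^3_\Q$ isomorphic to $\Z^\infty\oplus(\Z/2)^\infty$. No nonzero element of this subgroup is represented by an integral homology sphere.
\end{thm}

In particular, infinitely many bifactorizable alternating knots are linearly independent in the smooth concordance group, even modulo the knots of determinant $1$. One might hope to detect our examples by applying Donaldson's theorem to some other definite 4--manifold. This is not possible.

\begin{cor}\label{cor:all}
Let $K$ be one of the knots of Theorem \ref{thm:one} or \ref{thm:many}. The intersection lattice of every smooth positive definite $4$--manifold bounded by $\Sigma(K)$ or by $-\Sigma(K)$ embeds in the standard lattice of the same rank.
\end{cor}

The reason for these results is that the two embeddings belong to different metabolizers of the linking form. The correction terms are nonnegative on one metabolizer and nonpositive on the other, but there is no metabolizer on which they vanish. We do not decide the conjecture of Greene and Owens that cubiquity is sufficient. What we show is that its hypothesis cannot be weakened to Lisca's condition.

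In Section \ref{background} we state the facts about correction terms that we use, and in Section \ref{prelim} we fix notation for the lattices of graphs. Section \ref{gluing} describes an operation that assembles four plane graphs into one. We apply it in Section \ref{knots} to define the knots and embed their lattices. In Section \ref{terms} we compute correction terms and prove the results above.

\section{Background}\label{background}

All manifolds are smooth, compact and oriented. Let $\Lambda$ be a positive definite integral lattice of odd determinant, with dual lattice $\Lambda^\vee$. The group $H=\Lambda^\vee/\Lambda$ carries a nondegenerate $\Q/\Z$-valued pairing, and a \emph{metabolizer} is a subgroup $M\subset H$ with $M=M^\perp$. Metabolizers correspond to unimodular lattices containing $\Lambda$ with finite index. A vector $v\in\Lambda^\vee$ is \emph{characteristic} if $v\cdot x\equiv x\cdot x\pmod 2$ for all $x\in\Lambda$. Since $|H|$ is odd, the characteristic vectors in any given class $y\in H$ form one coset of $2\Lambda$. We set
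\[
\delta(y)=\min\{\,|v|^2-\rk\Lambda \ :\ v\text{ is characteristic and }[v]=y\,\}.
\]

We will often use the following observation. If $\Lambda$ has odd index in an integral lattice $\Lambda'$, then a characteristic vector of $\Lambda$ that lies in $\Lambda'$ is characteristic for $\Lambda'$. In particular a finite index embedding $\Lambda\subset\Z^n$ gives a metabolizer $\Z^n/\Lambda$ on which $\delta\geq0$. The embedding is \emph{cubiquitous} if $\Lambda$ meets every cube $x+\{0,1\}^n$ with $x\in\Z^n$. In that case every class in $\Z^n/\Lambda$ contains a vector of $\{\pm1\}^n$, so $\delta$ vanishes on this metabolizer.

Now let $G$ be a 2-connected loopless plane graph and let $\Lambda(G)$ be its cut lattice, defined in the next section. Then $G$ is a Tait graph of a reduced alternating diagram of a link $K_G$, which is prime by \cite{Men}. The Goeritz lattices of the diagram are $\Lambda(G)$ and $\Lambda(G^*)$, where $G^*$ is the plane dual. Assume that $\det\Lambda(G)$ is odd, so that $K_G$ is a knot. Let $Y_G$ be its double branched cover, oriented as the boundary of the 4--manifold with intersection lattice $\Lambda(G)$ constructed in \cite{GL}. Thus $Y_{G^*}=-Y_G$. We need the following results.

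\begin{itemize}
\item Under the identification $H^2(Y_G;\Z)=\Lambda(G)^\vee/\Lambda(G)$, the correction terms are given by $4d(Y_G,\mathfrak s)=\delta(c_1(\mathfrak s))$ \cite[Theorem 3.4]{OS2}.

\item Correction terms are additive under connected sum and change sign with the orientation. If $X$ is positive definite and its boundary is a rational homology sphere $Y$, then $c_1(\mathfrak s)^2-b_2(X)\geq 4d(Y,\mathfrak s|_Y)$ for every spin$^c$ structure $\mathfrak s$ on $X$ \cite{OS1}.

\item If $|H_1(Y;\Z)|$ is odd and $Y$ is rational homology cobordant to an integral homology sphere, then there is a metabolizer $M\subset H^2(Y;\Z)$ such that $d(Y,\mathfrak s)$ takes the same value for all $\mathfrak s$ with $c_1(\mathfrak s)\in M$. This is a standard consequence of the invariance of $d$ under spin$^c$ rational homology cobordism \cite{OS1}.

\item Double branched covers of non-split alternating links with isomorphic correction terms are orientation-preservingly diffeomorphic \cite[Theorem 1.1]{Gr1}. Hence $\Lambda(G)\cong\Lambda(G^*)$ implies $Y_G\cong-Y_G$.
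\end{itemize}

\section{Preliminaries on graphs and their lattices}\label{prelim}

Let $G$ be a connected graph with oriented edge set $E$. A function on the vertices, or \emph{potential}, assigns to each edge its value at the tail minus its value at the head. The \emph{cut lattice} $\Lambda(G)\subset\Z^E$ consists of the vectors obtained in this way from integer potentials. It is a primitive sublattice, and its determinant is the number of spanning trees of $G$. For a plane graph we orient the dual edges so that $\Lambda(G^*)$ is the orthogonal complement of $\Lambda(G)$ in $\Z^E$. We say that a lattice \emph{embeds} if it embeds in the standard lattice of the same rank.

A \emph{sign vector} on $G$ is an element $\xi\in\{\pm1\}^E$. We write $\bar\xi$ for its orthogonal projection to $\Lambda(G)\otimes\Q$, and put
\[
\delta(\xi)=|\bar\xi|^2-\rk\Lambda(G).
\]
The next lemma comes from \cite{Gr1}.

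\begin{lemma}\label{short}
The vector $\bar\xi$ is characteristic, and it has minimal norm in $\bar\xi+2\Lambda(G)$. In particular $\delta([\bar\xi])=\delta(\xi)$ when $\det\Lambda(G)$ is odd.
\end{lemma}

\begin{proof}
For $x\in\Lambda(G)$ the number $\bar\xi\cdot x+x\cdot x=\sum_{f\in E}x_f(x_f+\xi_f)$ is even and nonnegative.
\end{proof}

Regarded as a sign vector on $G^*$, the vector $\xi$ will be denoted $\xi^*$. Its projection is $\xi-\bar\xi$, and therefore $\delta(\xi^*)=-\delta(\xi)$.

A \emph{marked graph} is a 2-connected loopless plane graph $G$ with a distinguished edge $e$. Its dual is marked by the dual edge. The \emph{resistance} $R(G)$ is the square of the functional $x\mapsto x_e$, viewed as an element of $\Lambda(G)^\vee$. Thus the minimum of $|x|^2$ over $x\in\Lambda(G)\otimes\Q$ with $x_e=u$ is $u^2/R(G)$, and $R(G^*)=1-R(G)$. We say that a sign vector on a marked graph has \emph{type} $(\bar\xi_e,\xi_e)$. If $\xi$ has type $(v,\varepsilon)$, then $\xi^*$ has type $(\varepsilon-v,\varepsilon)$.

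A \emph{network} is a connected graph with two distinguished vertices, its terminals. The other vertices are called interior. Our construction depends on two networks:
\begin{itemize}
\item $A$ consists of two branches in parallel, a path of two edges and a single edge followed by a double edge;
\item $A'$ consists of a single edge in parallel with a path of six edges.
\end{itemize}
All edges are oriented from the first terminal to the second, and are ordered as just listed. The networks $A$ and $A'$ have $2$ and $5$ interior vertices. The dual network $A^*$ is a double edge in series with a triangle (an edge parallel to a path of two edges), and $A'^*$ is a single edge in series with six parallel edges. These have $2$ and $1$ interior vertices.

The projection $\bar\xi$ is the unique maximizer of $2\xi\cdot y-|y|^2$ on $\Lambda(G)\otimes\Q$, and the maximum is $|\bar\xi|^2$. So we can compute it one network at a time. On $A$ or $A'$, fix the potential difference $x$ between the terminals and maximize over the interior potentials. The result has the form
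\[
m+2\varphi x-\tfrac76x^2 .
\]
Completing squares gives the following values, where $k$ is the number of interior vertices.
\begin{equation}\label{table}
\begin{array}{c|c|c|c|c}
 & \text{signs} & \varphi & m & m-k\\ \hline
A & (-,+,-,+,+) & 0 & 5 & 3\\
A' & (-,+,+,+,+,+,+) & 0 & 0 & -5\\
A & (+,+,-,+,+) & 1 & 3 & 1\\
A' & (+,+,+,+,-,-,-) & 1 & 6 & 1
\end{array}
\end{equation}
Reversing all the signs in the last two rows gives $\varphi=-1$ and the same $m$. In every case the entries of the maximizer lie in $\Z+\frac x6\Z$. For example, in the first row, with terminal potentials $x$ and $0$, the interior potentials are $1+\frac x2$ and $1+\frac x3$.

\section{Gluing four graphs}\label{gluing}

Let $G_1,\dots,G_4$ be marked graphs. Take the complete graph on the vertices $1,2,3,4$, and identify the marked edges of $G_1,G_2,G_3,G_4$ with its oriented edges
\[
13,\qquad 24,\qquad 14,\qquad 23,
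\]
respectively. Then delete these four edges. The result is a 2-connected plane graph, which we mark by the edge $12$ and denote by $[G_1,G_2;G_3,G_4]$. When $G_1$ and $G_2$ are cycles of length two, this is the composition of $G_3$ and $G_4$ used in \cite{GO}.

Write $\Lambda_{12}=\Lambda(G_1)\oplus\Lambda(G_2)$ and $\Lambda_{34}=\Lambda(G_3)\oplus\Lambda(G_4)$. For $x_k\in\Lambda(G_k)$ let $u_k$ be the value of $x_k$ on the marked edge. We call
\[
|x_1|^2+|x_2|^2-(u_1+u_2)^2
\]
the \emph{reduced form} of the pair $(G_1,G_2)$. We say that it \emph{comes from} a positive definite integral lattice $N$ if $\rk N=\rk\Lambda_{12}-1$ and the reduced form is the pullback of the form of $N$ under a homomorphism $\Lambda_{12}\to N$.

\begin{lemma}\label{glue}
Let $G=[G_1,G_2;G_3,G_4]$.
\begin{enumerate}
\item $\Lambda(G)$ is the group of all $(x_1,\dots,x_4)\in\Lambda_{12}\oplus\Lambda_{34}$ with $u_1+u_2=u_3+u_4$. If $\sigma$ denotes this common value, its quadratic form is
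\[
|x_1|^2+|x_2|^2+|x_3|^2+|x_4|^2-\sigma^2 .
\]
In particular, its isometry type is unchanged by exchanging the two pairs, or the two members of a pair.
\item $\Lambda(G^*)\cong\Lambda([G_1^*,G_2^*;G_3^*,G_4^*])$.
\item If $R(G_1)+R(G_2)=1$, then $\det\Lambda(G)=\prod_k\det\Lambda(G_k)$.
\item If the reduced form of $(G_1,G_2)$ comes from $N$, then $\Lambda(G)$ is a finite index sublattice of $N\oplus\Lambda_{34}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Integers $u_1,\dots,u_4$ are the differences of a potential on $\{1,2,3,4\}$ along $13,24,14,23$ exactly when $u_1+u_2=u_3+u_4$. The values on the edges $12$ and $34$ are then $u_1-u_4$ and $u_3-u_1$, and
\[
(u_1-u_4)^2+(u_3-u_1)^2=u_1^2+u_2^2+u_3^2+u_4^2-\sigma^2 .
\]
This proves (1), and (4) follows at once. Since we may replace $x_k$ by $-x_k$, the isometry type of $\Lambda(G)$ does not depend on the orientations of the marked edges. The complete graph on four vertices is self-dual, and opposite edges have opposite duals. This gives (2).

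For (3), the projection $\Lambda(G)\to\Lambda_{34}$ is onto, and its kernel $\Gamma$ is the kernel of the primitive functional $u_1+u_2$ on $\Lambda_{12}$. This functional has square $1$, so $\det\Gamma=\det\Lambda_{12}$. For the same reason the minimum of $|x_1|^2+|x_2|^2$ over rational vectors with given $\sigma$ is $\sigma^2$. Hence the projection of $\Lambda(G)$ orthogonal to $\Gamma$ is isometric to $\Lambda_{34}$, and (3) follows.
\end{proof}

Sign vectors can be glued as well.

\begin{lemma}\label{gluesigns}
For $k=1,\dots,4$ let $\xi_k$ be a sign vector of type $(v_k,\varepsilon_k)$ on $G_k$. Suppose that $v_1+v_2=v_3+v_4=1$ and that exactly one $\varepsilon_k$ equals $-1$. Then there is a sign vector $\xi$ on $G=[G_1,G_2;G_3,G_4]$ with
\[
\bar\xi=(\bar\xi_1,\bar\xi_2,\bar\xi_3,\bar\xi_4)\qquad\text{and}\qquad\delta(\xi)=\sum_k\delta(\xi_k).
\]
\end{lemma}

\begin{proof}
The vector $V=(\bar\xi_1,\dots,\bar\xi_4)$ lies in $\Lambda(G)\otimes\Q$ and has $\sigma(V)=1$. For $x\in\Lambda(G)$ we therefore have $V\cdot x=\sum_k\xi_k\cdot x_k-\sigma(x)$. Each unmarked edge of each $G_k$ occurs in this expression with coefficient $\pm1$. If $\varepsilon_h=-1$, the remaining terms add up to
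\[
\sum_k\varepsilon_ku_k-\sigma=\sigma-2u_h,
\]
which is $\pm(u_1-u_2)$ or $\pm(u_3-u_4)$. Now $u_1-u_2$ and $u_3-u_4$ are the difference and the sum of the values of $x$ on the edges $12$ and $34$. So there is a sign vector $\xi$ with $V\cdot x=\xi\cdot x$ for all $x$, that is, $V=\bar\xi$. Finally, $|V|^2=\sum_k|\bar\xi_k|^2-1$ and $\rk\Lambda(G)=\sum_k\rk\Lambda(G_k)-1$.
\end{proof}

\section{A family of bifactorizable knots}\label{knots}

We begin by comparing the networks $A$ and $A'$.

\begin{lemma}\label{pairs}
There is a positive definite unimodular lattice $N_8$ of rank $8$ with the following property. Let $T$ be a marked graph, and choose $i\geq0$ of its unmarked edges. Let $X$ and $X'$ be obtained from $T$ by replacing all the chosen edges by $A$ and by $A'$, respectively. Then
\begin{enumerate}
\item the reduced form of $(X,X'^*)$ comes from a standard lattice;
\item the reduced form of $(X^*,X')$ comes from the sum of a standard lattice and $i$ copies of $N_8$.
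\end{enumerate}
\end{lemma}

\begin{proof}
In either case, potentials on the two graphs restrict to potentials on $T$ and $T^*$. Their differences $(x_f)$ and $(y_f)$, indexed by the edges $f$ of $T$, satisfy $\sum_fx_fy_f=0$. Adding twice this sum to the reduced form cancels all the terms belonging to the marked edge. What is left is a sum of one term for each unmarked edge $f$. If $f$ was not chosen, the term is $(x_f+y_f)^2$. If $f$ was chosen, it is the sum of $2x_fy_f$ and the quadratic forms of the two networks inserted at $f$.

In case (1) the networks are $A$ and $A'^*$. After changing the sign of the potential on $A'^*$, the term belonging to a chosen edge is
\begin{multline}\label{four}
(x-p)^2+p^2+(x-q)^2+2q^2+(y-r)^2+6r^2-2xy\\
=(y-r-x)^2+(x-p-q-r)^2+(p-q-r)^2+(q-2r)^2 ,
\end{multline}
where $p,q,r$ are the interior potentials. If $T$ has $t$ edges, the reduced form is thus a sum of $t-1+3i$ squares of integral linear forms, on a lattice of rank $t+3i$.

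In case (2) the networks are $A^*$ and $A'$, and the term belonging to a chosen edge is an integral form in $x$, $y$ and seven interior potentials. On the interior potentials it is positive definite of determinant $7\cdot6$. Its minimum over rational interior potentials is
\[
\tfrac67x^2+\tfrac76y^2+2xy=\tfrac1{42}(6x+7y)^2 .
\]
Hence the form is positive semidefinite, and its quotient by the radical is a lattice $N_8$ of rank $8$ and determinant $1$. The reduced form is pulled back from $\Z^{t-1-i}\oplus N_8^{\,i}$, and it is defined on a lattice of rank $t+7i$, as required.
\end{proof}

Let $P$ and $P'$ be the graphs obtained from $A$ and $A'$ by joining the terminals with three more edges, one of which is marked. They have $8$ and $10$ edges. Both have determinant $25$ and resistance $6/25$. Up to orientation, $Y_P$ and $Y_{P'}$ are the $25/4$-surgeries on the right-handed trefoil and on the unknot, and \eqref{four} is an instance of the changemaker embeddings of \cite{Gr3,McC}; we will not use this. Both manifolds are lens spaces on Lisca's list \cite{Lisca1}, so the next lemma is known, but we give the embeddings for completeness.

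\begin{lemma}\label{small}
The lattices of $P'$, $P'^*$ and $P^*$ embed.
\end{lemma}

\begin{proof}
We use the values on the edges of a spanning path as coordinates, and write $b=\sum b_k$ and $c=\sum c_k$. The three quadratic forms are the left-hand sides of the identities
\begin{align*}
4c^2+\sum_{k=1}^6c_k^2&=\sum_{k=1}^6(c-c_k)^2,\\
6c^2+\sum_{k=1}^4c_k^2&=\sum_{k=1}^4(c+c_k)^2,\\
2(b+c)^2+b^2+\sum_{k=1}^2b_k^2+\sum_{k=1}^3c_k^2&=\sum_{k=1}^3(b+c_k)^2+\sum_{k=1}^2(c+b_k)^2.\qedhere
\end{align*}
\end{proof}

From now on $\ell$ is a prime, and either $\ell=5$ or $\ell\geq17$. If $\ell=5$, set
\[
X_0=P',\qquad X_1=P .
\]
If $\ell\geq17$, let $C$ be a cycle of length $\ell$ with a marked edge, and set
\[
X_0=[C,C^*;P',P'],\qquad X_1=[C,C^*;P,P'],\qquad X_2=[C,C^*;P,P].
\]
In both cases $X_i$ is obtained from $X_0$ by replacing $i$ copies of $A'$ by $A$, so Lemma \ref{pairs} applies with $X=X_i$ and $X'=X_0$. For $i,j\geq1$ such that $X_i$ and $X_j$ are defined, let
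\[
G_{ij}=G_{ij}(\ell)=[X_i,X_0^*;X_j^*,X_0].
\]

\begin{proposition}\label{bifactor}
The link with Tait graph $G_{ij}$ is a bifactorizable prime alternating knot. Its determinant is $5^8$ if $\ell=5$, and $5^{16}\ell^8$ if $\ell\geq17$. Moreover $\Lambda(G_{ij}^*)\cong\Lambda(G_{ji})$.
\end{proposition}

\begin{proof}
For $\ell\geq17$, Lemma \ref{glue}(3) gives $\det\Lambda(X_i)=5^4\ell^2$. The quadratic forms of $A$ and $A'$ have the same minimum $\frac76x^2$ over the interior potentials, so $R(X_i)$ does not depend on $i$. Thus $R(X_i)+R(X_0^*)=1$, and Lemma \ref{glue}(3) gives the determinant of $G_{ij}$. It is odd, so the link is a knot. The last assertion follows from Lemma \ref{glue}(1) and (2), and it remains to show that $\Lambda(G_{ij})$ embeds for all $i$ and $j$.

The lattices of $X_0$ and $X_j^*$ embed. For $\ell=5$ this is Lemma \ref{small}. For $\ell\geq17$ it follows from Lemma \ref{small} and Lemma \ref{glue}(2) and (4), because the reduced form of $(C,C^*)$ comes from a standard lattice by Lemma \ref{pairs} with no chosen edges. By Lemma \ref{pairs}(1) the reduced form of $(X_i,X_0^*)$ also comes from a standard lattice. Another application of Lemma \ref{glue}(4) finishes the proof.
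\end{proof}

\section{Correction terms and linear independence}\label{terms}

We first construct some sign vectors on the graphs $X_i$. Let $S=\{0\}$ if $\ell=5$. If $\ell\geq17$, let $S$ be the set of even integers $s$ with $|s|\leq\ell-1$, which is a complete set of residues modulo $\ell$.

\begin{lemma}\label{data}
The resistance $R=R(X_i)$ has $\ell$-adic valuation $-2$. Furthermore:
\begin{enumerate}
\item There are sign vectors $\xi_i$ on $X_i$, all of the same type $(v,+1)$, such that the entries of $\bar\xi_i$ lie in $\ell^{-2}\Z$ and $\delta(\xi_i)-\delta(\xi_0)=8i$.
\item For $s\in S$ and $\varepsilon=\pm1$ there is a sign vector $\zeta_i(s,\varepsilon)$ on $X_i$ of type $(s/\ell,\varepsilon)$ with $\delta(\zeta_i(s,\varepsilon))=0$. The entries of its projection lie in $\Z+\frac s\ell\Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose first that $\ell=5$, so that $R=6/25$. Give the marked edge the sign $\varepsilon$, give the other two added edges opposite signs, and use a row of \eqref{table} on $A$ or $A'$. We must maximize $m+2(\varphi+\varepsilon)x-\frac{25}6x^2$. Taking $\varphi=0$ and $\varepsilon=1$ gives $x=6/25$, and (1) follows from the first two rows of \eqref{table}. Taking $\varphi=-\varepsilon$ gives $x=0$ and $\delta=m-k-1=0$, which proves (2).

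Now let $\ell\geq17$. In $X_i$ the vertex $1$ is joined to $3$ by a path of $\ell-1$ edges, and $2$ is joined to $4$ by $\ell-1$ parallel edges. Each of the pairs $1,4$ and $2,3$ is joined by a copy of $A$ or $A'$ together with two further edges. Orient all these edges from $\{1,2\}$ towards $\{3,4\}$. For potentials on $\{1,2,3,4\}$ we use the coordinates $u_3$, $u_4$ and $z=u_1-(\ell-1)u_2$, so that
\[
u_1=\frac{(\ell-1)(u_3+u_4)+z}{\ell},\qquad u_2=\frac{u_3+u_4-z}{\ell}.
\]
By Lemma \ref{glue}(1), minimizing the quadratic form over all the other potentials leaves
\[
Q=\frac{z^2}{\ell-1}+\frac{25}6(u_3^2+u_4^2).
\]
The value on the marked edge is $u_1-u_4=((\ell-1)u_3-u_4+z)/\ell$. Hence
\[
R=\frac1{\ell^2}\Big(\frac6{25}\big((\ell-1)^2+1\big)+\ell-1\Big)=\frac{6\ell^2+13\ell-13}{25\ell^2},
\]
which has valuation $-2$.

Give both edges $12$ and $34$ the sign $\varepsilon$. Let $s$ and $s'$ be the sums of the signs on the path and on the $\ell-1$ parallel edges; they can be any elements of $S$. On the copy of $A$ or $A'$ joining $1$ to $4$ use a row of \eqref{table} or its negative, and let $\tau$ be the sum of its $\varphi$ and the signs of the two further edges. Define $\tau'$ in the same way for the pair $2,3$. After maximizing over the other potentials, the function to be maximized is $\mu+2\Phi-Q$, where
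\[
\Phi=\frac{s\,u_1}{\ell-1}+s'u_2+(\tau+\varepsilon)u_3+(\tau'-\varepsilon)u_4
\]
and $\mu$ is the sum of $\ell-1-s^2/(\ell-1)$ and the two values of $m$. The maximum is $\mu+Q$, evaluated at
\[
u_3=\frac6{25}\Big(\frac{s+s'}\ell+\tau+\varepsilon\Big),\quad
u_4=\frac6{25}\Big(\frac{s+s'}\ell+\tau'-\varepsilon\Big),\quad
z=\frac{s-(\ell-1)s'}\ell .
\]
The value of the maximizer on an edge of the path is the sign of that edge plus
\[
\frac{u_1-s}{\ell-1}=u_2-\frac{s+s'}\ell .
\]

For (1), take $\varepsilon=1$ and $\varphi=0$ on both networks, and choose the remaining signs so that $\tau=0$, $\tau'=2$ and $s+s'=25-\ell$. This is possible because $25-\ell$ is even and $|25-\ell|\leq2\ell-2$. We make the same choices for all $i$. Then $u_3=u_4=6/\ell$, all the entries lie in $\ell^{-2}\Z$, and the type does not depend on $i$. By the first two rows of \eqref{table}, each replacement of $A'$ by $A$ increases $\delta$ by $8$.

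For (2), take $s'=-s$. Use $\varphi=-\varepsilon$ on the first network and $\varphi=\varepsilon$ on the second, with opposite signs on each pair of further edges. Then $\tau=-\varepsilon$ and $\tau'=\varepsilon$, so $u_3=u_4=0$, $z=s$ and $u_1=-u_2=s/\ell$. The type and the entries are as claimed. The maximum is $\ell-1$ plus the two values of $m$, and the rank is $\ell+1$ plus the two values of $k$. By the last two rows of \eqref{table} we get $\delta=-2+1+1=0$.
\end{proof}

Let $\Lambda=\Lambda(G_{ij})$, and let $H_\ell$ be the $\ell$-primary part of $\Lambda^\vee/\Lambda$. In the notation of Lemma \ref{glue}, now applied to $G_{ij}$, consider the elements
\[
a=u_1-u_2,\qquad b=u_3-u_4
\]
of $\Lambda^\vee$. To $y\in H_\ell$ we assign the coordinates $(\alpha,\beta)=(y\cdot a,\,y\cdot b)\in(\Q/\Z)^2$. Write $C_r$ for the cyclic group $\ell^{-r}\Z/\Z$.

\begin{lemma}\label{form}
These coordinates identify $H_\ell$ with $C_4\oplus C_4$. Every metabolizer of $H_\ell$ contains $C_2\oplus0$ or $0\oplus C_2$.
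\end{lemma}

\begin{proof}
The four graphs glued to form $G_{ij}$ have resistances $R$, $1-R$, $1-R$ and $R$. So the minimum of the quadratic form of $\Lambda\otimes\Q$ for given $u_1,\dots,u_4$ is
\[
\frac{u_1^2+u_4^2}{R}+\frac{u_2^2+u_3^2}{1-R}-\sigma^2=\sigma^2+\frac{g^2+h^2}{R(1-R)},
\]
where $g=u_1-R\sigma$ and $h=u_3-(1-R)\sigma$. Since $a=2g+(2R-1)\sigma$ and $b=2h-(2R-1)\sigma$, we find
\[
a\cdot a=b\cdot b=1,\qquad a\cdot b=-(2R-1)^2 .
\]
By Lemma \ref{data} the last number has $\ell$-adic valuation $-4$. Thus the $\ell$-primary components of $[b]$ and $[a]$ have coordinates $(t,0)$ and $(0,t)$ for a generator $t$ of $C_4$. As $|H_\ell|=\ell^8$, this proves the first claim. It also shows that in this basis $H_\ell$ is $(\Z/\ell^4)^2$, and that $(x,y)$ pairs trivially with itself exactly when $xy\equiv0\pmod{\ell^4}$.

A metabolizer $M$ has order $\ell^4$. If $M\subset\ell^2H_\ell$, then $M=\ell^2H_\ell=C_2\oplus C_2$. Otherwise, up to exchanging the coordinates, $M$ contains an element $(x,y)$ in which $x$ has valuation $r\leq1$. Then $y$ is divisible by $\ell^{4-r}$, so $\ell^{2-r}(x,y)$ generates $C_2\oplus0$.
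\end{proof}

\begin{proposition}\label{values}
There is an element $\gamma\in C_2$ such that the function $\delta$ of $\Lambda(G_{ij})$ has the following properties.
\begin{enumerate}
\item $\delta(\gamma,0)=8i$.
\item $\delta(2s/\ell,-\gamma)=-8j$ and $\delta(2s/\ell,0)=0$ for all $s\in S$.
\item For all $\alpha,\beta\in C_2$,
\[
\delta(\alpha,0)\geq0,\qquad\delta(\alpha,\beta)\geq-8j,\qquad\delta(\gamma,\beta)\geq8i-8j .
\]
\end{enumerate}
\end{proposition}

\begin{proof}
Take the sign vectors of Lemma \ref{data}, and let $\gamma$ be the class of $2v-1$. Each row of the following table satisfies the hypotheses of Lemma \ref{gluesigns}.
\[
\begin{array}{cccc|c|c}
X_i & X_0^* & X_j^* & X_0 & (\alpha,\beta) & \delta\\ \hline
\xi_i & \xi_0^* & \zeta_j(0,+1)^* & \zeta_0(0,-1) & (\gamma,0) & 8i\\
\zeta_i(s,-1) & \zeta_0(s,+1)^* & \xi_j^* & \xi_0 & (2s/\ell,-\gamma) & -8j\\
\zeta_i(s,-1) & \zeta_0(s,+1)^* & \zeta_j(0,+1)^* & \zeta_0(0,+1) & (2s/\ell,0) & 0
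\end{array}
\]
The projection of each glued sign vector has entries in $\ell^{-2}\Z$, so its class lies in $H_\ell$. Its coordinates are $(v_1-v_2,v_3-v_4)$, as listed. Now (1) and (2) follow from Lemma \ref{short}.

We turn to (3). By Lemma \ref{pairs}, the reduced form of $(X_i,X_0^*)$ comes from a standard lattice $N_{12}$, and that of $(X_j^*,X_0)$ comes from the sum $N_{34}$ of a standard lattice and $N_8^{\,j}$. Every characteristic vector $w$ of $N_{34}$ satisfies
\begin{equation}\label{defect}
|w|^2-\rk N_{34}\geq-8j .
\end{equation}
Lemma \ref{glue} realizes $\Lambda$ as a sublattice of each of
\[
\Lambda_+=N_{12}\oplus\Lambda_{34},\qquad\Lambda_-=\Lambda_{12}\oplus N_{34},\qquad\Lambda_0=N_{12}\oplus\Z\oplus N_{34},
\]
where the middle coordinate of $\Lambda_0$ is $\sigma$. The indices are finite and odd, and $\Lambda_0$ contains both $\Lambda_+$ and $\Lambda_-$.

The square of the index of $\Lambda$ in $\Lambda_+$ is $\det\Lambda_{12}$, so the $\ell$-primary part of $\Lambda_+/\Lambda$ has order $\ell^2$. The functional $b$ is integral on $\Lambda_+$, so this group lies in the cyclic group $C_4\oplus0$. It is therefore $C_2\oplus0$. In the same way the $\ell$-primary part of $\Lambda_-/\Lambda$ is $0\oplus C_2$.

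A characteristic vector of $\Lambda$ in the class $(\alpha,0)$ thus lies in $\Lambda_+$. This lattice embeds, by the proof of Proposition \ref{bifactor}, and the first inequality follows. A characteristic vector in the class $(\alpha,\beta)$ lies in $\Lambda_0$ and is characteristic there, so \eqref{defect} gives the second inequality.

For the third, let $V=(V_{12},V_{34})$ be the projection obtained from the first row of the table. By Lemma \ref{short}, $V_{12}$ has minimal norm in $V_{12}+2\Lambda_{12}$, and $|V_{12}|^2-\rk\Lambda_{12}=8i$. The vector $V_{34}$ lies in $\Lambda_{34}$, is characteristic, and has $\sigma=1$, so it is also characteristic for the reduced form. The image of $\Lambda_{34}$ in $N_{34}$ has odd index, and hence the image $w$ of $V_{34}$ is a characteristic vector of $N_{34}$. Any characteristic vector of $\Lambda$ in the class $(\gamma,\beta)$ equals $V+2x$, where $x\in\Lambda^\vee$ has class $(0,\beta/2)$. Therefore $x\in\Lambda_-$. In the splitting of $\Lambda_-\otimes\Q$, the two components of $V+2x$ lie in $V_{12}+2\Lambda_{12}$ and $w+2N_{34}$. By \eqref{defect} we conclude that $|V+2x|^2-\rk\Lambda\geq8i-8j$.
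\end{proof}

Taking $s=0$ in (2) shows that the correction term of the spin structure on $Y_{G_{ij}}$ is zero. We can now prove the results stated in the introduction.

\begin{proof}[Proof of Theorem \ref{thm:one}]
Let $K$ be the knot with Tait graph
\[
G_{11}(5)=[P,P'^*;P^*,P'].
\]
This graph has $2(8+10)-4+2=34$ edges. By Proposition \ref{bifactor}, $K$ is a bifactorizable prime alternating knot of determinant $5^8$, and its two Goeritz lattices are isometric. By Proposition \ref{values} we have $\delta(0,0)=0$, $\delta(\gamma,0)=8$ and $\delta(0,-\gamma)=-8$. By Lemma \ref{form} every metabolizer contains one of the last two classes, so $\delta$ is not constant on any metabolizer. The facts recalled in Section \ref{background} show that $\Sigma(K)$ bounds no rational homology ball and that the lattice is not cubiquitous.
\end{proof}

For the elements of infinite order we use linear algebra to find a vector in the metabolizer with many vanishing coordinates, as Livingston and Naik do in \cite{LN}.

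\begin{proof}[Proof of Theorem \ref{thm:many}]
Divide the primes $\ell\geq17$ into two infinite sets. Let $Y_\ell$ be $Y_{G_{11}(\ell)}$ for $\ell$ in the first set, and $Y_{G_{21}(\ell)}$ for $\ell$ in the second. By Proposition \ref{bifactor} these are double branched covers of bifactorizable prime alternating knots, and $Y_\ell\cong-Y_\ell$ for $\ell$ in the first set.

Suppose that $\sum n_\ell Y_\ell$ is rational homology cobordant to an integral homology sphere, where $n_\ell\in\{0,1\}$ for $\ell$ in the first set. We must show that every $n_\ell$ vanishes. If not, fix $\ell$ with $n=n_\ell\neq0$. After reversing orientations if necessary, we may assume that $n>0$. The correction terms of the sum are constant on some metabolizer, and the constant is the value at the spin structure, which is zero. Among all the summands, only the copies of $Y_\ell$ have $\ell$-torsion in their homology. Taking $\ell$-primary parts, we obtain a metabolizer $M\subset H_\ell^{\,n}$ such that
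\begin{equation}\label{vanish}
\sum_{k=1}^n\delta(\alpha_k,\beta_k)=0\qquad\text{for all }\big((\alpha_1,\beta_1),\dots,(\alpha_n,\beta_n)\big)\in M .
\end{equation}
If $\ell$ is in the first set, then $n=1$, and we reach a contradiction exactly as in the proof of Theorem \ref{thm:one}.

So let $\ell$ be in the second set, where $i=2$ and $j=1$. The group $H_\ell^{\,n}$ is free of rank $2n$ over $\Z/\ell^4$. Write $M\cong\bigoplus_{k=1}^{2n}\Z/\ell^{e_k}$ with $0\leq e_k\leq4$, so that $H_\ell^{\,n}/M\cong\bigoplus_k\Z/\ell^{4-e_k}$. These two groups are isomorphic because $M=M^\perp$. Hence at least $n$ of the $e_k$ are at least $2$, and $M$ contains a subgroup isomorphic to $(\Z/\ell^2)^n$. Any homomorphism $(\Z/\ell^2)^n\to(\Z/\ell^2)^{n-1}$ kills an element of order $\ell^2$, since an integer matrix representing it kills a primitive vector. Thus $M$ contains an element $y$ of order $\ell^2$ with
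\[
\beta_2=\dots=\beta_n=0 .
\]
All the coordinates of $y$ lie in $C_2$.

Suppose that some $\alpha_h$ generates $C_2$. Replacing $y$ by a multiple, we may assume that $\alpha_h=\gamma$. By Proposition \ref{values}(3), all the terms of \eqref{vanish} with $k\geq2$ are nonnegative. If $h=1$, the first term is at least $8$. If $h\geq2$, the first term is at least $-8$ and the $h$-th term is $16$. In both cases the sum is positive, a contradiction.

Otherwise every $\alpha_k$ lies in $C_1$, and $\beta_1$ generates $C_2$. Replacing $y$ by a multiple, we may assume that $\beta_1=-\gamma$. Each element of $C_1$ has the form $2s/\ell$ with $s\in S$. By Proposition \ref{values}(2) the sum in \eqref{vanish} equals $-8$, which is again a contradiction.
\end{proof}

The last proof uses the theorem of Elkies \cite{Elk} that a positive definite unimodular lattice is standard if it has no characteristic vector of square less than its rank. The argument is the one by which Donaldson's theorem is recovered from the correction terms in \cite{OS1}; compare \cite{Gr2}.

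\begin{proof}[Proof of Corollary \ref{cor:all}]
Let $Y=\pm\Sigma(K)$. Since both Goeritz lattices embed, there is a metabolizer $M\subset H^2(Y;\Z)$ such that $d(Y,\mathfrak s)\geq0$ whenever $c_1(\mathfrak s)\in M$. Let $X$ be a positive definite 4--manifold with boundary $Y$ and intersection lattice $\Lambda_X$. After surgery on loops, which does not change $\Lambda_X$, we may assume that $b_1(X)=0$.

Let $T\subset H^2(Y;\Z)$ be the image of the torsion subgroup of $H^2(X;\Z)$. By Poincar\'e--Lefschetz duality the image of all of $H^2(X;\Z)$ is $T^\perp$, and restriction identifies $\Lambda_X^\vee/\Lambda_X$ with $T^\perp/T$. The image of $M\cap T^\perp$ in this quotient is a metabolizer, so it determines a unimodular lattice $\Gamma\supset\Lambda_X$ of the same rank.

A characteristic vector $w$ of $\Gamma$ is, modulo torsion, the first Chern class of a spin$^c$ structure $\mathfrak s$ on $X$, and $c_1(\mathfrak s|_Y)\in M+T$. Since $|T|$ is odd, we can twist $\mathfrak s$ by a torsion class so that $c_1(\mathfrak s|_Y)\in M$. Then
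\[
|w|^2-\rk\Gamma\geq4d(Y,\mathfrak s|_Y)\geq0 ,
\]
and $\Gamma$ is standard by Elkies' theorem.
\end{proof}

\end{document}
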